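\documentclass[reqno,oneside,12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks,linkcolor=red,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\norm}[1]{\|#1\|}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\Cu}{Cu}
\numberwithin{equation}{section}

\begin{document}

\title[Strict comparison and real rank zero]{A short proof of strict comparison and real rank zero for $C^*$-algebras of almost finite groupoids}
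\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ara, B\"onicke, Bosa and Li proved that the reduced $C^*$-algebra of a minimal almost finite ample groupoid has strict comparison and real rank zero. We give a short proof, based on functional calculus and one triangular $3\times 3$ matrix, which also yields stable rank one. We then recover their result that, for a non-elementary groupoid, the Cuntz semigroup is almost divisible and is unchanged by tensoring with the Jiang--Su algebra. Second countability is not needed.
\end{abstract}

\maketitle

An ample groupoid is almost finite, in the sense of Matui \cite{Matui}, if it has compact open principal subgroupoids whose fibres are arbitrarily good F\o lner sets. Since Kerr's work on group actions \cite{Kerr}, this condition has served as a dynamical counterpart of the regularity properties in the classification of $C^*$-algebras, such as strict comparison and absorption of the Jiang--Su algebra $\cZ$. It does not imply amenability \cite{Elek}, so the theory of nuclear $C^*$-algebras is not always available. Ara, B\"onicke, Bosa and Li nevertheless proved the following theorem \cite[Theorem~A]{ABBL}, whose first part had been announced by Suzuki \cite[Remark~4.3]{Suzuki}.

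\begin{thmx}\label{ThmA}
Let $G$ be a minimal almost finite ample groupoid with compact unit space. Then $C_r^*(G)$ has strict comparison and real rank zero, and $\Cu(C_r^*(G))$ is almost unperforated.

If $G$ is also non-elementary,\footnote{This means that $G$ is not isomorphic to any of the full equivalence relations $\cR_n=\{1,\dots,n\}^2$.} then $\Cu(C_r^*(G))$ is almost divisible, and the first factor embedding induces an order-isomorphism $\Cu(C_r^*(G))\cong\Cu(C_r^*(G)\otimes\cZ)$.
\end{thmx}

The purpose of this note is to give a simpler proof. It also removes the assumption of second countability, which \cite{ABBL} makes in the second part.

The proof in \cite{ABBL} localizes Phillips' work on almost AF groupoids \cite{Phillips}. It determines the traces and then the order on $K_0$, and obtains comparison of projections from Suzuki's theorem on stable rank one. Real rank zero is deduced with the help of an approximately commuting projection. Strict comparison comes last, and the second part is drawn from Thiel's theorem on ranks of operators \cite{Thiel}. Other routes have appeared since. Ma and Wu \cite{MaWu} use nested castles to prove tracial $\cZ$-stability for a larger class of $\sigma$-compact groupoids, and strict comparison then follows from \cite{HO}. Elliott, Li, Niu and Wang \cite{ELNW} prove general permanence theorems for approximation by approximately central compressions, in which real rank zero is deduced from strict comparison. For uniform Roe algebras and universal minimal actions of amenable groups, see \cite{ELNZ}.

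Our proof needs no approximately commuting elements and no description of the traces. It rests on two observations.
\begin{itemize}
\item The hereditary subalgebra of a positive contraction $h$ contains a unitary conjugate of a projection in $C(G^{(0)})$ whose trace is at least that of $h$, up to a small error (Lemma~\ref{Lem:Projection}). Using this once from below and once from above reduces strict comparison to the comparison of clopen sets.
\item Suppose that a locally constant $a\in C_c(G)$ is annihilated on both sides by a non-zero projection in $C(G^{(0)})$. Then $wa$ has finite spectrum for some \emph{self-adjoint} unitary $w$ (Lemma~\ref{Lem:Swap}). So $a+tw$ is invertible for small $t>0$, and it is self-adjoint if $a$ is. This gives real rank zero, and it reproves Suzuki's theorem for ample groupoids at the same time.
\end{itemize}
The first part of Theorem~\ref{ThmA} is thus proved from the definition, the tower decomposition of an elementary groupoid and textbook facts. The second part uses in addition the classical results on $\cZ$ and on quasitraces listed in Section~\ref{Sec:Z}, but not Thiel's theorem.

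Several ingredients are borrowed. Lemma~\ref{Lem:Castle} is essentially contained in \cite[Section~6]{Matui} and \cite[Section~3]{Suzuki}, and the device of cutting away a small projection is from \cite{Phillips}. Lemma~\ref{Lem:Projection} is a version for positive elements of \cite[Lemma~3.3]{Phillips} and \cite[Lemma~2.4]{ABBL}; related arguments appear in \cite[Lemma~4.1]{Suzuki} and \cite{Putnam18}. That Cuntz comparison does not require approximate centrality is known from the theory of large subalgebras \cite{PhillipsLarge}. Making a zero divisor triangular by means of a unitary is the method of Putnam \cite{Putnam90} and R\o rdam \cite{RordamUHF} for stable rank one, and the self-adjoint $2\times2$ form of our perturbation is classical; see \cite{BP} and \cite[Lemma~8]{Goodearl}. The simplification comes from the two-sided use of Lemma~\ref{Lem:Projection}, and from noticing that in the $3\times3$ form the off-diagonal entries need not be small.

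\textbf{All groupoids below are locally compact, Hausdorff and \'etale, with non-empty, compact, totally disconnected unit space.}

\section{Preliminaries}

We fix notation and state the known facts that will be used.

\subsection{The Cuntz semigroup and projections}\label{Sec:Cu}
Let $A$ be a unital $C^*$-algebra and let $M_\infty(A)=\bigcup_n M_n(A)\subseteq A\otimes\cK$. For positive $a,b\in A\otimes\cK$, write $a\precsim b$ if $a$ is a limit of elements $vbv^*$. The resulting equivalence classes $\cl a$ form the ordered semigroup $\Cu(A)$. We refer to \cite{APT,CEI} for the following basic facts.

The set of all $a$ with $a\precsim b$ is closed and contains the positive part of the hereditary subalgebra generated by $b$. Increasing sequences in $\Cu(A)$ have suprema, and maps induced by $*$-homomorphisms preserve them. If $1_n$ denotes the unit of $M_n(A)$, then $\cl a$ is the supremum of the increasing sequence $\cl{1_na1_n}$, and also of the classes $\cl{(a-\eps)_+}$, $\eps>0$. On projections, $\precsim$ is Murray--von Neumann subequivalence. If the class of a projection lies below the supremum of an increasing sequence, then it lies below one of the terms.

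Let $V(A)$ be the semigroup of Murray--von Neumann classes of projections in $M_\infty(A)$. The algebra $A$ has \emph{stable rank one} if its invertible elements are dense. In that case $V(A)\to K_0(A)$ is injective \cite[Proposition~6.5.1]{Blackadar}. It has \emph{real rank zero} if the invertible self-adjoint elements are dense among the self-adjoint elements. In that case every $\sigma$-unital hereditary subalgebra of $A\otimes\cK$ has an increasing sequence of projections as an approximate unit \cite{BP}, so every element of $\Cu(A)$ is the supremum of an increasing sequence of classes of projections.

\subsection{Strict comparison}
Each $\tau$ in the compact space $T(A)$ of tracial states extends canonically to $(A\otimes\cK)_+$. The function $d_\tau(a)=\lim_k\tau(a^{1/k})$ defines an additive, order-preserving map $\Cu(A)\to[0,\infty]$ which preserves suprema of increasing sequences.

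\begin{defi}
A simple unital $C^*$-algebra $A$ has \emph{strict comparison} if, for $a,b\in(A\otimes\cK)_+$, the inequalities $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(A)$ imply $a\precsim b$.
\end{defi}

The semigroup $\Cu(A)$ is \emph{almost unperforated} if $(k+1)x\le ky$ for some $k\in\N$ implies $x\le y$. It is \emph{almost divisible} if for all $x$ and $k$ there is $y$ with $ky\le x\le(k+1)y$. (This is the stronger of the two definitions in common use.)

\subsection{The Jiang--Su algebra}\label{Sec:Z}
This subsection is needed only for the second part of Theorem~\ref{ThmA}. By a \emph{quasitrace} we mean a normalized $2$-quasitrace.
\begin{enumerate}
\item[(Q)] A quasitrace $\sigma$ is order-preserving and norm-continuous, and satisfies $\sigma(x^*x)=\sigma(xx^*)$ and $\sigma(a+b)^{1/2}\le\sigma(a)^{1/2}+\sigma(b)^{1/2}$ for $a,b\ge0$ \cite[Section~3]{Haagerup}. On a unital exact $C^*$-algebra it is a trace \cite{Haagerup}. We use the last fact only for finite direct sums of matrix algebras over $\cZ$.
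\item[(Z1)] The algebra $\cZ$ is simple, unital and nuclear, and has a unique tracial state $\tau_\cZ$. For unital $A$, the map $a\mapsto a\otimes1$ induces an isomorphism $K_0(A)\cong K_0(A\otimes\cZ)$ \cite{JS}.
\item[(Z2)] For each $k\in\N$ there is $z\in\cZ_+$ with $k\cl z\le\cl1\le(k+1)\cl z$ \cite[Lemma~4.2]{RordamZ}.
\item[(Z3)] If $A$ is simple and unital and has a tracial state, then the simple algebra $A\otimes\cZ$ has stable rank one \cite[Theorem~6.7]{RordamZ}. Moreover, positive $a,b\in M_\infty(A\otimes\cZ)$ satisfy $a\precsim b$ whenever $d_\sigma(a)<d_\sigma(b)$ for all quasitraces $\sigma$; see \cite[Theorem~4.5]{RordamZ} and the proof of \cite[Theorem~5.2]{RordamUHF2}.
\end{enumerate}

\subsection{Groupoids}
Let $G$ be a groupoid with unit space $G^{(0)}$ and range and source maps $r,s$. A \emph{bisection} is a subset on which $r$ and $s$ are injective. Under our conventions $G$ is \emph{ample}: the compact open bisections form a basis. Their characteristic functions $1_S$ span the dense $*$-subalgebra $\C G\subseteq C_r^*(G)$ of locally constant, compactly supported functions. We call a projection \emph{diagonal} if it equals $1_U$ for a clopen set $U\subseteq G^{(0)}$, and \emph{diagonalizable} if it is unitarily equivalent in $C_r^*(G)$ to a diagonal projection.

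Let $M(G)$ be the weak$^*$-compact set of regular Borel probability measures $\mu$ on $G^{(0)}$ with $\mu(s(S))=\mu(r(S))$ for all compact open bisections $S$. Restriction of functions gives a faithful conditional expectation $E\colon C_r^*(G)\to C(G^{(0)})$, and $\mu\circ E$ is a tracial state for each $\mu\in M(G)$; see \cite{Renault}. The groupoid is \emph{minimal} if every orbit is dense. Then every $\mu\in M(G)$ has full support, so $\mu\circ E$ is faithful.

\subsection{Almost finiteness}
\begin{defi}[{\cite[Definition~6.2]{Matui}}]
An \emph{elementary} subgroupoid of $G$ is a compact open subgroupoid $K\supseteq G^{(0)}$ which is principal, that is, has trivial isotropy groups. For $C\subseteq G$ compact and $\eps>0$, it is \emph{$(C,\eps)$-invariant} if
\[
\abs{CKx\setminus Kx}<\eps\abs{Kx}\qquad\text{for all }x\in G^{(0)}.
\]
The groupoid $G$ is \emph{almost finite} if such a $K$ exists for every pair $(C,\eps)$.
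\end{defi}

A statement holds \emph{for all sufficiently invariant $K$} if, for some $(C,\eps)$, it holds for all $(C,\eps)$-invariant elementary subgroupoids. Finitely many such statements can be arranged simultaneously. If $G$ is almost finite, then so is $G\times\cR_n$, as the subgroupoids $K\times\cR_n$ show. Its reduced $C^*$-algebra is $M_n(C_r^*(G))$.

Every elementary subgroupoid is a finite disjoint union of towers,
\[
K\cong\bigsqcup_i F_i\times\cR_{N_i},
\]
where the $F_i\subseteq G^{(0)}$ are non-empty clopen sets (\cite[Lemma~4.7]{Matui}; see also \cite[Section~3]{Suzuki}). The characteristic functions of the sets $F_i\times\{(j,k)\}$ are matrix units for a unital subalgebra $B\cong\bigoplus_iM_{N_i}$ of $\C G$, which we call a \emph{castle algebra} of $K$. By subdividing the $F_i$, we can make $B$ contain any finitely many elements of $\C G$ supported in $K$. Every projection in $B$ is diagonalizable. A $K$-orbit $O=r(Kx)$ in the $i$-th tower has $\abs{Kx}=N_i$ points, and a diagonal projection $1_U\in B$ has rank $\abs{U\cap O}$ in the $i$-th summand.

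\section{$C^*$-algebras of almost finite groupoids}

Throughout this section $G$ is almost finite and $A=C_r^*(G)$. We begin with the dynamical input.

\begin{lem}\label{Lem:Castle}
The set $M(G)$ is non-empty, and the following hold.
\begin{enumerate}
\item Let $F\subseteq\C G$ be finite and $\eps>0$. Every sufficiently invariant $K$ has a castle algebra $B$ containing a diagonal projection $p$ such that $F(1-p)\subseteq B$ and $\tau(p)<\eps$ for all $\tau\in T(B)$.
\item Let $U,V\subseteq G^{(0)}$ be clopen, with $\mu(U)<\mu(V)$ for all $\mu\in M(G)$. Then $\abs{U\cap O}<\abs{V\cap O}$ for every orbit $O$ of every sufficiently invariant $K$. Consequently, $1_U\precsim1_V$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $S$ be a compact open bisection, let $K$ be $(S,\delta)$-invariant, and let $O=r(Kx)$. If $k\in Kx$ and $g\in S\setminus K$ are composable, then $gk\in SKx\setminus Kx$. The product determines $g$, through its range, and hence $k$. Thus
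\begin{equation}\label{Eq:Boundary}
\abs{s(S\setminus K)\cap O}<\delta\abs O.
\end{equation}

For (1), cover the supports of the elements of $F$ by compact open bisections $S_1,\dots,S_l$, and let $p$ be the characteristic function of the clopen set $\bigcup_js(S_j\setminus K)$. The elements of $F(1-p)$ are supported in $K$, so they lie in a castle algebra $B$ together with $p$. By \eqref{Eq:Boundary} with $\delta=\eps/l$, the normalized rank of $p$ is less than $\eps$ in every summand of $B$.

Next, for each pair $\lambda=(C,\eps)$ choose a $\lambda$-invariant $K_\lambda$, and let $\nu_\lambda$ be the uniform probability measure on one of its orbits. For a compact open bisection $S$, the sets $s(S\cap K_\lambda)$ and $r(S\cap K_\lambda)$ have the same $\nu_\lambda$-measure. By \eqref{Eq:Boundary} for $S$ and $S^{-1}$, it follows that $\nu_\lambda(s(S))-\nu_\lambda(r(S))\to0$ as $C$ grows and $\eps\to0$. Hence every weak$^*$-cluster point $\mu$ of the net $(\nu_\lambda)$ lies in $M(G)$, which is therefore non-empty. If the first claim in (2) failed, we could make these choices with $\nu_\lambda(U)\ge\nu_\lambda(V)$ for all $\lambda$, and then $\mu(U)\ge\mu(V)$, a contradiction. The second claim follows by comparing ranks in a castle algebra containing $1_U$ and $1_V$.
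\end{proof}

The next lemma is the first of the two observations from the introduction.

\begin{lem}\label{Lem:Projection}
For every positive contraction $h\in A$ and every $\eps>0$, there is a diagonalizable projection $q\in\overline{hAh}$ with $\tau(q)>\tau(h)-\eps$ for all $\tau\in T(A)$.
\end{lem}

\begin{proof}
We may assume $\eps<1$. Put $\eta=\eps/3$ and choose a contraction $f\in\C G$ with $\norm{f-h^{1/2}}<\eta^2/8$. Take $B$ and $p$ from Lemma~\ref{Lem:Castle}(1) for $\{f\}$ and $\eta$. The positive contractions
\[
y=f(1-p)f^*\in B,\qquad z=h^{1/2}(1-p)h^{1/2}\in\overline{hAh}
\]
satisfy $\norm{y-z}<\eta^2/4$. Let $q_0\in B$ be the spectral projection of $y$ for $[\eta,1]$. It is diagonalizable, and for all $\tau\in T(A)$ we have
\[
\tau(q_0)\ge\tau(y)-\eta>\tau(z)-2\eta\ge\tau(h)-\tau(p)-2\eta>\tau(h)-\eps.
\]
By functional calculus, $q_0=ycy$ for some $c\in B$ with $0\le c\le\eta^{-2}$. Then $\norm{q_0-zcz}<1/2$. So $1/2$ is not in the spectrum of $zcz$, and the spectral projection $q\in\overline{hAh}$ of $zcz$ for $(1/2,\infty)$ satisfies $\norm{q-q_0}<1$. Hence $q$ is unitarily equivalent to $q_0$.
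\end{proof}

\begin{cor}\label{Cor:Simple}
If $G$ is minimal, then every non-zero hereditary subalgebra of $A$ contains a non-zero diagonalizable projection, and $A$ is simple and finite.
\end{cor}

\begin{proof}
There is a faithful tracial state $\mu\circ E$. This gives finiteness and, with Lemma~\ref{Lem:Projection}, the first claim. A non-zero closed ideal therefore contains some $1_U\ne0$. It then contains $1_{r(S)}=1_S1_U1_S^*$ for every compact open bisection $S$ with $s(S)\subseteq U$. Finitely many such sets $r(S)$ cover $G^{(0)}$, so the ideal is $A$.
\end{proof}

Comparison now follows directly, even without minimality.

\begin{thm}\label{Thm:Comparison}
If $a,b\in(A\otimes\cK)_+$ satisfy $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(A)$, then $a\precsim b$.
\end{thm}

\begin{proof}
By Section~\ref{Sec:Cu}, we may assume that $a\in M_\infty(A)$ and $\norm b\le1$, and it suffices to prove $(a-\eps)_+\precsim b$ for a given $\eps>0$. Put $g=\min(a/\eps,1)$ and $b_n=1_nb1_n$. For all $\tau\in T(A)$,
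\[
\tau(g)\le d_\tau(a)<d_\tau(b)=\sup_n\,\sup_k\,\tau(b_n^{1/k}).
\]
Both suprema are increasing, and $\tau(g)$ and $\tau(b_n^{1/k})$ are continuous in $\tau$. By compactness of $T(A)$ we find first $n$, then $k$, and then $\delta>0$, such that $h=b_n^{1/k}$ satisfies $\tau(g)+2\delta<\tau(h)$ for all $\tau$. Note that $h\precsim b$. Replacing $G$ by $G\times\cR_m$ for a large $m$, and rescaling $\delta$, we may assume that $a,g,h\in A$.

Apply Lemma~\ref{Lem:Projection} to $h$ and to $1-g$. We obtain diagonalizable projections $q\in\overline{hAh}$ and $1-p\in\overline{(1-g)A(1-g)}$ with
\[
\tau(p)<\tau(g)+\delta<\tau(h)-\delta<\tau(q)\qquad\text{for all }\tau\in T(A).
\]
Both $p$ and $q$ are diagonalizable, and this inequality holds for the traces $\mu\circ E$. So $p\precsim q$ by Lemma~\ref{Lem:Castle}(2). Finally, $(a-\eps)_+$ is orthogonal to $1-g$, hence to $1-p$. Therefore $(a-\eps)_+\precsim p\precsim q\precsim h\precsim b$.
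\end{proof}

We turn to the second observation, which gives the real rank and the stable rank.

\begin{lem}\label{Lem:Swap}
Let $G$ be minimal. Suppose that $a\in A$ satisfies $aq=qa=0$ for some non-zero diagonal projection $q$. Then $a$ is a limit of invertible elements, and these can be chosen self-adjoint if $a$ is self-adjoint.
\end{lem}

\begin{proof}
Since $(1-q)\C G(1-q)$ is a dense $*$-subalgebra of $(1-q)A(1-q)$, we may assume $a\in\C G$. Take $B$ and $p_0$ from Lemma~\ref{Lem:Castle}(1) for $\{a\}$ and $\eps=\min_{\mu\in M(G)}\mu(q)>0$, and put $p=p_0(1-q)$. By Lemma~\ref{Lem:Castle}(2), there is $v\in A$ with $v^*v=p$ and $p':=vv^*\le q$. The projections $p$ and $p'$ are orthogonal. Set
\[
e=1-p-p',\qquad w=e+v+v^*.
\]
Then $w$ is a self-adjoint unitary. As $ap'=0$ and $pwa=v^*a=0$, the matrix of $wa$ with respect to $1=p+e+p'$ is
\[
wa=\begin{pmatrix}0&0&0\\ eap&eae&0\\ vap&vae&0\end{pmatrix}.
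\]
Since $aq=qa=0$, the middle entry equals $(1-p_0)a(1-p_0)$. This lies in the finite-dimensional algebra $B$, so it has finite spectrum. The matrix is triangular, so $wa$ has finite spectrum too. Hence
\[
a+tw=w(wa+t)
\]
is invertible for all sufficiently small $t>0$, and it is self-adjoint if $a$ is.
\end{proof}

\begin{thm}\label{Thm:Ranks}
If $G$ is minimal, then $A$ has real rank zero and stable rank one.
\end{thm}

\begin{proof}
Let $a\in A$ be non-invertible and let $\eps>0$. Put $\psi(t)=(1-\eps/t)_+$ for $t>0$ and $\psi(0)=0$. The element $b=a\psi(\abs a)=\psi(\abs{a^*})a$ satisfies
\[
\norm{a-b}\le\eps,\qquad b\,(\eps-\abs a)_+=0=(\eps-\abs{a^*})_+\,b.
\]
As $A$ is finite, neither $\abs a$ nor $\abs{a^*}$ is invertible, so both annihilators are non-zero. Corollary~\ref{Cor:Simple} gives unitaries $u,v\in A$ and non-empty clopen sets $U,V$ with $bu1_U=0=1_Vv^*b$.

If $a$ is self-adjoint, then so is $b$, and Lemma~\ref{Lem:Swap} applies to $u^*bu$ and $1_U$. Thus $b$ is a limit of invertible self-adjoint elements. This proves real rank zero.

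For general $a$, choose a non-empty clopen set $W\subseteq U$ and a unitary $w$ with $w1_Ww^*\le1_V$, as follows. If $U$ meets $V$, take $W=U\cap V$ and $w=1$. Otherwise, minimality gives a non-empty compact open bisection $S$ with $s(S)\subseteq U$ and $r(S)\subseteq V$, and we take $W=s(S)$ and $w=1_S+1_S^*+1-1_{s(S)\cup r(S)}$. Now Lemma~\ref{Lem:Swap} applies to $w^*v^*bu$ and $1_W$. Thus $b$ is a limit of invertible elements.
\end{proof}

The two remaining lemmas are needed only for the second part of Theorem~\ref{ThmA}.

\begin{lem}\label{Lem:Density}
Let $G$ be minimal and non-elementary. For every positive $c\in M_\infty(A)$ and every $\eps>0$, there is a projection $e\in M_\infty(A)$ with $\abs{\tau(e)-\tau(c)}<\eps$ for all $\tau\in T(A)$.
\end{lem}

\begin{proof}
Suppose that $G^{(0)}$ has only $n$ points. Then each $g\in G$ lies in any $(\{g\},1/n)$-invariant $K$, because $\abs{Kx}\le n$. So $G$ is principal, and minimality gives $G\cong\cR_n$, which is excluded. Hence $G^{(0)}$ is infinite, and contains $N>2/\eps$ disjoint non-empty clopen sets. By Lemma~\ref{Lem:Castle}(2) with $U=\emptyset$, each orbit of a sufficiently invariant $K$ meets all of them.

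The sum of the diagonal entries of $c$ is a finite sum of positive contractions in $A$. By density, it is therefore enough to treat a positive contraction $c\in\C G$. Take $B$ and $p$ from Lemma~\ref{Lem:Castle}(1) for $\{c\}$ and $\eps/2$, with all summands of $B$ of size at least $N$. Then $c'=(1-p)c(1-p)$ lies in $B$, and $0\le\tau(c)-\tau(c')\le\tau(p)<\eps/2$. Choose a projection $e\in B$ whose normalized trace in each summand is within $1/N$ of that of $c'$.
\end{proof}

\begin{lem}\label{Lem:Quasitraces}
Every quasitrace $\sigma$ on $A\otimes\cZ$ equals $\tau\otimes\tau_\cZ$ for some $\tau\in T(A)$.
\end{lem}

\begin{proof}
Let $a,b$ be positive elements of the algebraic tensor product $\C G\odot\cZ$, and let $\eps>0$. Apply Lemma~\ref{Lem:Castle}(1) to the finitely many elements of $\C G$ that occur in $a$ and $b$. Write $p$ for $p\otimes1$, and $c'$ for $(1-p)c(1-p)$. Then $a',b'\in B\otimes\cZ$, and $\sigma$ is a trace on this algebra by (Q). So $\sigma(a'+b')=\sigma(a')+\sigma(b')$ and $\sigma(p)<\eps$. For $c\ge0$, applying (Q) to $c=c^{1/2}(1-p)c^{1/2}+c^{1/2}pc^{1/2}$ gives
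\[
\sigma(c')^{1/2}\le\sigma(c)^{1/2}\le\sigma(c')^{1/2}+(\eps\norm c)^{1/2}.
\]
Taking $c=a,\,b,\,a+b$ and letting $\eps\to0$, we get $\sigma(a+b)=\sigma(a)+\sigma(b)$. By continuity, $\sigma$ is a trace. For $x\in A_+$, the trace $z\mapsto\sigma(x\otimes z)$ on $\cZ$ must equal $\sigma(x\otimes1)\tau_\cZ$, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
By Corollary~\ref{Cor:Simple} and Theorems~\ref{Thm:Comparison} and~\ref{Thm:Ranks}, the algebra $A$ is simple and has strict comparison, real rank zero and stable rank one. Suppose that $(k+1)\cl a\le k\cl b$, where we may assume $b\neq0$. For every $n$ and $\tau$ we have $d_\tau(1_na1_n)<\infty$ and $d_\tau(b)>0$, and hence $d_\tau(1_na1_n)<d_\tau(b)$. So $1_na1_n\precsim b$ for all $n$, and $a\precsim b$. This proves the first part.

Now let $G$ be non-elementary. Put $D=A\otimes\cZ$, and let $\iota\colon\Cu(A)\to\Cu(D)$ be induced by $a\mapsto a\otimes1$.

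\emph{The map $V(A)\to V(D)$ is an isomorphism.} Both algebras have stable rank one, so by (Z1) we may regard $V(A)\subseteq V(D)\subseteq K_0(A)$. Write a non-zero $x\in V(D)$ as $[q]-[p]$ with projections $p,q\in M_\infty(A)$. Each trace $\tau\otimes\tau_\cZ$ is faithful, so $\tau(p)<\tau(q)$ for all $\tau\in T(A)$. Hence $p\precsim q$ and $x\in V(A)$.

\emph{The map $\iota$ is an order-embedding.} Let $\iota(x)\le\iota(y)$. By real rank zero, $x$ and $y$ are suprema of increasing sequences $\cl{p_i}$ and $\cl{q_j}$ of classes of projections. For each $i$ there is $j$ with $p_i\otimes1\precsim q_j\otimes1$, and then $p_i\precsim q_j$ by the previous step. So $x\le y$.

\emph{The map $\iota$ is surjective.} By the previous step, its range is closed under suprema of increasing sequences. It therefore suffices to consider $\cl b$ with $b\in M_n(D)_+$. If $0$ is not an accumulation point of the spectrum of $b$, then $\cl b$ is the class of a projection, and the first step applies. Otherwise, choose $\eps_j\downarrow0$ such that each interval $(\eps_{j+1},\eps_j)$ meets the spectrum. Let $c_j=g_j(b)$, where $g_j$ is $0$ on $[0,\eps_{j+1}]$, is $1$ on $[\eps_j,\infty)$, and is linear in between. Then $c_j-c_j^2$ is positive and non-zero, so its trace is bounded away from $0$ on $T(D)$. Apply Lemma~\ref{Lem:Density} to $\frac12(\mathrm{id}\otimes\tau_\cZ)(c_j+c_j^2)$. We obtain a projection $e_j\in M_\infty(A)$ such that
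\[
d_\sigma\bigl((b-\eps_j)_+\bigr)\le\sigma(c_j^2)<\sigma(e_j\otimes1)<\sigma(c_j)\le d_\sigma\bigl((b-\eps_{j+1})_+\bigr)
\]
for all $\sigma=\tau\otimes\tau_\cZ$ with $\tau\in T(A)$. By Lemma~\ref{Lem:Quasitraces} and (Z3),
\[
(b-\eps_j)_+\precsim e_j\otimes1\precsim(b-\eps_{j+1})_+.
\]
So the sequence $\iota(\cl{e_j})$ increases to $\cl b$, and $\cl b$ is in the range.

\emph{The semigroup $\Cu(A)$ is almost divisible.} Given $\cl a$ and $k$, take $z$ from (Z2). Then $k\cl{a\otimes z}\le\cl{a\otimes1}\le(k+1)\cl{a\otimes z}$, and we apply $\iota^{-1}$.
\end{proof}

\begin{rem}
For second countable $G$, one may instead deduce the second part of Theorem~\ref{ThmA} from Theorems~\ref{Thm:Comparison} and~\ref{Thm:Ranks} by quoting \cite[Corollary~8.12]{Thiel}, as is done in \cite{ABBL}. Lemmas~\ref{Lem:Density} and~\ref{Lem:Quasitraces} and the four steps above serve only to avoid that result and its separability hypothesis.
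\end{rem}

\end{document}
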